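\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\hR}{\widehat{\mathfrak{R}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Scalar curvature rigidity of $\CH^{2n}$: a short proof]{A short proof of the scalar curvature rigidity of $\CH^{2n}$ among almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
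We give a short proof of M.~Listing's rigidity theorem for almost Hermitian manifolds strongly asymptotic to $\CH^{2n}$, under a weaker scalar curvature bound. The Dirac operator is perturbed by a positive step function of the K\"ahler form. With this potential the Killing connection needs no correction terms, and the analysis reduces to the essential selfadjointness of the Dirac operator. A single commutator then gives both the K\"ahler condition and the curvature tensor.
\end{abstract}
\maketitle

\section{Introduction}

Witten's spinor method \cite{Wit} yields scalar curvature rigidity of real hyperbolic space (cf.~\cite{MinO,AnDa}). For K\"ahler manifolds asymptotic to complex hyperbolic space, rigidity was proved by M.~Herzlich \cite{He} in odd complex dimension and by H.~Boualem and M.~Herzlich \cite{BoHe} in even complex dimension. D.~Maerten and V.~Minerbe \cite{MaMi} later found the corresponding mass. M.~Listing removed the K\"ahler hypothesis, in \cite{L1} for odd and in \cite{L2} for even dimension. The purpose of this note is to simplify the proof in the even case.

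Let $(\CH^m,g_0,J_0)$ have holomorphic sectional curvature $-4$ and Levi--Civita connection $\nabla^0$, and let $r$ be the distance from a fixed point.

\begin{defn}
A connected almost Hermitian manifold $(M^{2m},g,J)$ is \emph{strongly asymptotically complex hyperbolic} if it is the union of a compact set and an end $E$, identified with $\{r>R\}\subset\CH^m$, on which the following holds. The positive $g$--symmetric endomorphism $A$ with $g(AX,AY)=g_0(X,Y)$ is uniformly bounded, and for some $\delta>2(m+1)$
\[
|\nabla^0A|+|A-\mathrm{Id}|+|J-J_0|=O(e^{-\delta r}).
\]
\end{defn}

Put $\Omega=g(\cdot,J\cdot)$ and $X^\pm=\frac12(X\mp\ii JX)$. We identify forms with elements of the Clifford algebra and set, for an orthonormal frame $e_1,\dots,e_{2m}$,
\[
\mathcal D'\Omega=\sum_a e_a^+\cdot\nabla_{e_a}\Omega,\qquad
\mathcal D''\Omega=\sum_a e_a^-\cdot\nabla_{e_a}\Omega .
\]
Forms are measured in the operator norm of Clifford multiplication. The norm is left unspecified in \cite{L2}, but it is required there to dominate the operator norm (see the proof of \cite[Lemma 3]{L2}). The theorem below therefore holds for every norm admissible in \cite{L2}. The Euclidean norm is admissible, there and here, only after multiplication by a dimensional constant: $\Omega$ has Euclidean norm $\sqrt m$ and operator norm $m$.

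\begin{thm}\label{main}
Let $(M,g,J)$ be complete and strongly asymptotically complex hyperbolic, of complex dimension $m=2n$. Let $\lambda$ be the line bundle of a spin$^c$ structure on $M$, and let $\omega$ be a closed real $2$--form such that $\frac{\omega}{2\pi}$ represents the real Chern class of $\lambda$. Assume $2\Omega+\omega=O(e^{-\delta r})$ and
\begin{equation}\label{ineq}
\scal\geq-4m(m+1)+c_1\bigl(|\mathcal D'\Omega|+|\mathcal D''\Omega|\bigr)+|4\Omega+2\omega|,
\end{equation}
where $c_1=2\sqrt{\frac{m+1}{m-1}}$. Then $(M,g,J)$ is K\"ahler and holomorphically isometric to $\CH^m$.
\end{thm}

In \cite[Theorem 1]{L2} the form $\omega$ is assumed to be of type $(1,1)$, and the middle term of (\ref{ineq}) is replaced by
\[
c_1|\dd^*\Omega|+c_2\bigl(|\mathcal D'\Omega|+|\mathcal D''\Omega|\bigr),\qquad
c_2=2\Bigl(m+1-\sqrt{m^2-1}+\tfrac{2}{\sqrt{m^2-1}}\Bigr).
\]
That theorem is contained in Theorem \ref{main}, because
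\[
c_2-c_1=2\bigl(m-\sqrt{m^2-1}\bigr)+2\Bigl(1-\sqrt{\tfrac{m-1}{m+1}}\Bigr)>0 .
\]

Like the earlier proofs, ours produces K\"ahlerian Killing spinors (cf.~\cite{Kir}) spanning a subbundle $\V$ of the spinor bundle. It is simpler in three respects.
\begin{enumerate}
\item The Killing equation prescribes the potential of the Dirac operator only on $\V$. In \cite{BoHe} the potential is extended according to the parity of the degree. In \cite{L2} it is extended by a constant, which forces two extra terms into the connection and leads to estimates for the derivatives of four projections. We extend it as a step function of the degree. The extra terms disappear, and only one projection is differentiated.
\item Positivity of the potential alone gives the Dirac operator dense range. This replaces the Sobolev coercivity estimates and the Lax--Milgram argument of \cite[Proposition 4]{L2}, and it does not need the upper bound on $\scal$ assumed in that proposition.
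\item The Killing spinors give $\nabla J=0$ and the curvature tensor directly. We need neither the representation theory of $\mathfrak{su}(m)$, the Einstein equation and the Bochner formula on $2$--forms used in \cite{L2}, nor the cone construction of \cite{He,BoHe}.
\end{enumerate}
Several ingredients are borrowed. The spin$^c$ Killing spinors on $\CH^{2n}$ and the final covering argument come from \cite{BoHe}. The weights $\alpha^{\pm1}$ in the Killing connection, the computation of its curvature and the idea of estimating derivatives of projections by $\mathcal D'\Omega$ and $\mathcal D''\Omega$ come from \cite{L1,L2}. Lemma \ref{model} follows \cite{AnDa,L2} and includes a radial integration which \cite{L2} attributes to Herzlich. Approximation by compactly supported spinors is a familiar device (cf.~\cite{ChHe}). Apart from textbook facts, everything we use is proved below.

\section{Preliminaries}

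Give $\lambda$ a Hermitian connection of curvature $\ii\omega$. (The sign convention for the Chern class does not matter, since the spin$^c$ structure can be conjugated.) Let $S$ be the spinor bundle, $\nabla$ its connection and $D$ its Dirac operator. Vectors and forms act on $S$ by Clifford multiplication, with $X^2=-|X|^2$. If $\mathcal R(X,Y)$ is the $2$--form $g(R_{X,Y}\cdot,\cdot)$, then (cf.~\cite[App.~D]{LaMi})
\begin{equation}\label{lich}
D^2=\nabla^*\nabla+\tfrac14\scal+\tfrac{\ii}{2}\omega,\qquad
R^S_{X,Y}=\tfrac12\mathcal R(X,Y)+\tfrac{\ii}{2}\omega(X,Y).
\end{equation}

Recall the orthogonal splitting $S=S_0\oplus\dots\oplus S_m$, where $\Omega$ acts on $S_j$ as $\ii(m-2j)$ (cf.~\cite{Kir,LaMi}). Let $\pi_j$ be the projection onto $S_j$. At each point $S_j\cong\Lambda^j\mathbb C^m$, and for $X\neq0$ the operator $X^+$ is exterior multiplication by a nonzero vector. Its adjoint is $-X^-$. Thus $X^\pm S_j\subset S_{j\pm1}$, and on $S_j$ one has
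\begin{equation}\label{trace}
\sum_a e_ae_a^+=\sum_a e_a^-e_a^+=-2(m-j),\qquad
\sum_a e_ae_a^-=\sum_a e_a^+e_a^-=-2j .
\end{equation}
Since $\nabla_XJ$ anticommutes with $J$, the form $\nabla_X\Omega$ has no $(1,1)$--part. Hence
\begin{equation}\label{shift}
(\nabla_X\Omega)S_j\subset S_{j-2}\oplus S_{j+2}.
\end{equation}

Write $P_k=\sum_{j<k}\pi_j$ and $Q_k=1-P_k$, and put
\[
P=P_n,\qquad Q=Q_n,\qquad \V=S_{n-1}\oplus S_n,\qquad \alpha=\sqrt{\tfrac{m-1}{m+1}} .
\]
The Killing connection is $\hn=\nabla+\A$, where
\[
\A_X=\ii\bigl(\alpha\,QXP+\alpha^{-1}PXQ\bigr)=\ii\bigl(\alpha X^+\pi_{n-1}+\alpha^{-1}X^-\pi_n\bigr).
\]
A K\"ahler metric has constant holomorphic sectional curvature $-4$ exactly when $\mathcal R(X,Y)$ equals
\[
\mathcal R_0(X,Y)=X\wedge Y+JX\wedge JY+2\Omega(X,Y)\Omega
\]
for all $X,Y$ (cf.~\cite[Ch.~IX.7]{KoNo}).

\begin{prop}\label{local}
\begin{enumerate}
\item[(a)] If $(g,J)$ is K\"ahler, then $\hn$ preserves $\V$, and its curvature on $\V$ is
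\[
\widehat R_{X,Y}=\tfrac12(\mathcal R-\mathcal R_0)(X,Y)+\tfrac{\ii}{2}(\omega+2\Omega)(X,Y).
\]
\item[(b)] If $(g,J)$ is almost Hermitian and $\V$ has a frame of $\hn$--parallel sections, then $(g,J)$ is K\"ahler and $\mathcal R=\mathcal R_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Here $\V$ and $\A$ are parallel, so $\widehat R_{X,Y}=R^S_{X,Y}+[\A_X,\A_Y]$. With upper signs on $S_{n-1}$ and lower signs on $S_n$, the Clifford relations give
\[
[\A_X,\A_Y]=Y^\mp X^\pm-X^\mp Y^\pm=-\tfrac12(X\wedge Y+JX\wedge JY)\mp\ii\,\Omega(X,Y).
\]
On these two summands $\Omega-\ii$ acts as $\pm\ii$. The commutator is therefore $-\frac12\mathcal R_0(X,Y)+\ii\,\Omega(X,Y)$, and (a) follows from (\ref{lich}).

(b) We first show that a real $2$--form $\beta$ which acts on $\V$ as a scalar is zero. Being skew--adjoint, $\beta$ commutes with $\pr_\V$. For any $X$ and $Y=X\lrcorner\beta$ we get
\[
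0=\pr_\V[\beta,X]\pr_\V=2\,\pr_\V\,Y\,\pr_\V .
\]
So $Y^+$ vanishes on $S_{n-1}$. As $n-1<m$, this forces $Y=0$, and thus $\beta=0$.

Since $\A_X$ takes values in $\V$, the hypothesis implies that $\nabla$ preserves $\V$. Then so does $\nabla_X\Omega=[\nabla_X,\Omega]$. By (\ref{shift}) this form also maps $\V$ into $\V^\perp$. It therefore acts as zero on $\V$, and $\nabla\Omega=0$. Now (a) applies with $\widehat R=0$. It shows that $(\mathcal R-\mathcal R_0)(X,Y)$ acts on $\V$ as a scalar, so $\mathcal R=\mathcal R_0$.
\end{proof}

\section{Integrated Bochner--Weitzenb\"ock formula}

Let $\rho=\sqrt{m^2-1}=(m+1)\alpha=(m-1)\alpha^{-1}$ and define
\[
K=\alpha P+\alpha^{-1}Q,\qquad T=\rho+K=(m+2)\alpha P+m\alpha^{-1}Q,\qquad \tD=D-\ii T .
\]
From (\ref{trace}) we read off
\begin{equation}\label{sums}
\sum_a e_a\A_{e_a}=-\ii T\,\pr_\V,\qquad \sum_a\A_{e_a}^*\A_{e_a}=KT\,\pr_\V .
\end{equation}
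The first identity can be written as
\begin{equation}\label{compare}
\tD=\sum_a e_a\hn_{e_a}-\ii T\,\pr_{\V^\perp}.
\end{equation}
The reason for our choice of $T$ is that
\begin{equation}\label{B}
B_X:=\ii XT-\A_X=\ii\bigl(\rho X+\alpha\,PXP+\alpha^{-1}QXQ\bigr)
\end{equation}
is selfadjoint on all of $S$. We write $\Div B=\sum_a(\nabla_{e_a}B)_{e_a}$.

\begin{prop}\label{BW}
Let $N\subset M$ be a compact domain with smooth boundary and outer unit normal $\nu$. Every smooth spinor $\psi$ satisfies
\[
\int_{\partial N}\re\langle\hn_\nu\psi+\nu\tD\psi,\psi\rangle
=\int_N|\hn\psi|^2-|\tD\psi|^2+\langle\hR\psi,\psi\rangle,
\]
where $\hR=\frac14\scal+\frac{\ii}{2}\omega+T^2-KT\,\pr_\V-\Div B$.
\end{prop}

\begin{proof}
We have $\hn_X+X\tD=\nabla_X+XD-B_X$. By (\ref{lich}), the $1$--form $X\mapsto\re\langle\nabla_X\psi+XD\psi,\psi\rangle$ has divergence
\[
|\nabla\psi|^2-|D\psi|^2+\bigl\langle(\tfrac14\scal+\tfrac{\ii}{2}\omega)\psi,\psi\bigr\rangle .
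\]
Since $B_X$ is selfadjoint, the $1$--form $X\mapsto-\langle B_X\psi,\psi\rangle$ has divergence
\[
2\re\langle\nabla\psi,\A\psi\rangle+2\re\langle D\psi,\ii T\psi\rangle-\langle(\Div B)\psi,\psi\rangle .
\]
Add these, complete the two squares using (\ref{sums}), and integrate.
\end{proof}

\begin{lem}\label{positive}
Inequality (\ref{ineq}) implies $\hR\geq0$.
\end{lem}

\begin{proof}
It suffices to show
\begin{align}
T^2-KT\,\pr_\V&\geq m(m+1)+\ii\Omega,\label{first}\\
|\Div B|&\leq\tfrac{c_1}{4}\bigl(|\mathcal D'\Omega|+|\mathcal D''\Omega|\bigr).\label{second}
\end{align}
On $S_j$ both sides of (\ref{first}) are scalars, and the right side is $m^2+2j$. For $j\leq n$ the left side is at least $T^2-KT=\rho T$, which equals $m^2+2(n-1)$ if $j<n$ and $m^2+2n$ if $j=n$. For $j>n$ the left side is $m^2\frac{m+1}{m-1}>m^2+2m$. This proves (\ref{first}).

Differentiating $P^2=P$ shows that $P(\nabla_XP)P=Q(\nabla_XP)Q=0$. Differentiating $\Omega P=P\Omega$ gives
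\[
2\ii(k-j)\,\pi_k(\nabla_XP)\pi_j=\pi_k(\nabla_X\Omega)\pi_j\qquad(j<n\leq k).
\]
By (\ref{shift}) only $k-j=2$ contributes. Together with the adjoint relation this yields
\begin{equation}\label{dP}
4\ii\,\nabla_XP=Q(\nabla_X\Omega)P+P(\nabla_X\Omega)Q .
\end{equation}
Put $F^\pm=\sum_ae_a^\pm\nabla_{e_a}P$. As $X^\pm P=P_{n\pm1}X^\pm$, we obtain
\begin{align*}
4\ii F^+&=Q_{n+1}(\mathcal D'\Omega)P+P_{n+1}(\mathcal D'\Omega)Q,\\
4\ii F^-&=Q_{n-1}(\mathcal D''\Omega)P+P_{n-1}(\mathcal D''\Omega)Q .
\end{align*}
In each line the two summands are supported on orthogonal subspaces and have orthogonal images. Hence $F=F^++F^-$ satisfies $|F|\leq\frac14(|\mathcal D'\Omega|+|\mathcal D''\Omega|)$. Finally, (\ref{B}) and $\nabla Q=-\nabla P$ give
\[
\Div B=G+G^*,\qquad G=\ii(\alpha P-\alpha^{-1}Q)F .
\]
So $|\Div B|\leq2\alpha^{-1}|F|=c_1|F|$, which proves (\ref{second}).
\end{proof}

\begin{lem}\label{dense}
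If $M$ is complete, then $\|\tD\xi\|_{L^2}\geq\|\xi\|_{L^2}$ for all $\xi\in C_c^\infty(S)$, and $\tD C_c^\infty(S)$ is dense in $L^2(S)$.
\end{lem}

\begin{proof}
On a complete manifold the closure $\overline D$ of $D|_{C_c^\infty}$ in $L^2$ is selfadjoint \cite[Thm.~1.17]{GrLa}. The endomorphism $T$ is bounded and $T\geq1$. For $\xi$ in the domain of $\overline D$ we therefore have
\[
\bigl|\operatorname{Im}\bigl((\overline D\pm\ii T)\xi,\xi\bigr)_{L^2}\bigr|=(T\xi,\xi)_{L^2}\geq\|\xi\|_{L^2}^2 .
\]
The lower sign gives the estimate. A spinor $\xi\in L^2$ orthogonal to $\tD C_c^\infty(S)$ lies in the domain of $\overline D^*=\overline D$ and satisfies $(\overline D+\ii T)\xi=0$. The upper sign then gives $\xi=0$.
\end{proof}

\section{Proof of the main theorem}

We first carry the Killing spinors of the model over to $M$. In polar coordinates $g_0$ scales the Hopf direction of the unit sphere by $\sinh r\cosh r$ and its orthogonal complement by $\sinh r$. So the spheres in $E$ have area comparable to $e^{2mr}$, and the flow $\Phi_t$ of $\partial_r$ satisfies $|\dd\Phi_t|\leq Ce^{2t}$ on $E$ for $t\geq0$. We may take $R$ as large as we like.

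\begin{lem}\label{model}
There is a space $\mathcal K$ of smooth spinors on $M$ with $\dim\mathcal K=\operatorname{rank}\V$ and $\mathcal K\cap L^2=\{0\}$, whose elements satisfy
\[
|\psi|=O(e^r),\qquad |\hn\psi|+|\tD\psi|=O(e^{(1-\delta)r}).
\]
\end{lem}

\begin{proof}
Let $\Omega_0=g_0(\cdot,J_0\cdot)$. The form $\theta=\omega+2\Omega_0$ on $E$ is closed and $O(e^{-\delta r})$, so $|\Phi_t^*\theta|\leq Ce^{(4-\delta)t-\delta r}$. Since $\delta>4$, the form
\[
\eta=-\int_0^\infty\partial_r\lrcorner\,\Phi_t^*\theta\;\dd t
\]
is continuous and $O(e^{-\delta r})$, and Cartan's formula gives $\dd\eta=\theta$ weakly. We may take $\eta$ smooth. Indeed, $H^1(E)=H^2(E)=0$, so $\eta$ differs from a smooth primitive of $\theta$ by $\dd u$ with $u\in C^1$, and $u$ can be replaced by a smooth $\tilde u$ with $|\dd\tilde u-\dd u|\leq e^{-\delta r}$. Subtracting $\ii\eta$ from the connection of $\lambda|_E$ now gives a connection of curvature $-2\ii\Omega_0$.

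If we let $X$ act as $AX$, then $S|_E$ becomes a spinor bundle for $g_0$. We mark by a superscript $0$ the objects defined on it by $g_0$, $J_0$ and the new connection on $\lambda|_E$. By the Koszul formula, the two $g$--metric connections $A\nabla^0A^{-1}$ and $\nabla$ on $TE$ differ by $O(e^{-\delta r})$. Since $\eta=O(e^{-\delta r})$, so do the two spinor connections. The same holds for the two Clifford multiplications and for the actions of $\Omega_0$ and $\Omega$. Each $\pi_j$ is a universal polynomial in the action of $\Omega$, and therefore
\begin{equation}\label{close}
|\hn-\hn^0|+|\pr_\V-\pr_{\V^0}|=O(e^{-\delta r}).
\end{equation}

By Proposition \ref{local}(a), $\hn^0$ is flat on $\V^0$. As $E$ is simply connected, the parallel sections of $\V^0$ form a space of dimension $\operatorname{rank}\V$. Let $\psi\neq0$ be one of them. The identity
\[
K^{1/2}\A_XK^{-1/2}=\ii(QXP+PXQ),
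\]
applied to the model, shows that $\chi=(K^0)^{1/2}\psi$ satisfies $|\nabla^0_{\partial_r}\chi|\leq|\chi|$. Thus $ce^{-r}\leq|\psi|\leq Ce^r$ for $r\geq R+1$, with $c>0$. In particular $\psi\notin L^2$. The bounds on $\hn\psi$ and $\tD\psi$ follow from (\ref{close}) and (\ref{compare}). To obtain $\mathcal K$, multiply these sections by a fixed cut--off function supported in $E$ and equal to $1$ for $r\geq R+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi\in\mathcal K$ and $\xi\in C_c^\infty(S)$. Note that $\tD\psi\in L^2$. Apply Proposition \ref{BW} to $\psi+\xi$ on $N=M\setminus\{r>t\}$. For large $t$ the boundary integral involves only $\psi$. It is $O(e^{(2m+2-\delta)t})$ and so tends to zero. By Lemma \ref{positive},
\begin{equation}\label{key}
\|\hn(\psi+\xi)\|_{L^2}\leq\|\tD(\psi+\xi)\|_{L^2}.
\end{equation}
Lemma \ref{dense} provides $\xi_k\in C_c^\infty(S)$ with $\tD\xi_k\to-\tD\psi$ in $L^2$, and it shows that $\xi_k$ has an $L^2$--limit $\xi_\infty$. By (\ref{key}), the spinor $\varphi=\psi+\xi_\infty$ solves both $\tD\varphi=0$ and $\hn\varphi=0$ weakly. It is smooth by elliptic regularity, and it is a section of $\V$ by (\ref{compare}).

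Let $\psi$ run through a basis of $\mathcal K$. The resulting spinors $\varphi$ are linearly independent, because $\mathcal K\cap L^2=\{0\}$. Being parallel, they form a frame of $\V$. By Proposition \ref{local}(b), $M$ is K\"ahler of constant holomorphic sectional curvature $-4$, so its universal cover is $\CH^m$. The end of $M$ is simply connected, and hence it lifts to one end of the cover for each sheet. Since $\CH^m$ has only one end, the covering is trivial.
\end{proof}

\begin{rem}
For $m=2$, \cite{L2} improves $c_2$ to $2(3-\sqrt3)$. This refinement also follows. By (\ref{dP}), $\nabla_XP$ then interchanges $S_0$ and $S_2$ and annihilates $S_1$, so $F^+=F^+\pi_2$ and $F^-=F^-\pi_0$. Hence $|F|^2\leq|F^+|^2+|F^-|^2$. The forms $\mathcal D'\Omega$ and $\mathcal D''\Omega$ are complex conjugate and have equal norms. So $c_1$ may be replaced in (\ref{ineq}) by $c_1/\sqrt2=\sqrt6<2(3-\sqrt3)$.
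\end{rem}

\begin{rem}
For odd $m=2n-1\geq3$ take $\alpha=1$ and $\rho=m$, so that $T=\rho+K=m+1$. Then (\ref{sums}) and (\ref{B}) remain valid. Now $\Omega$ itself acts as $\pm\ii$ on the summands of $\V$, so $\omega$ takes the place of $\omega+2\Omega$ in Proposition \ref{local}(a) and of $\theta$ in Lemma \ref{model}. Inequality (\ref{first}) holds with right side $m(m+1)$. The same proof gives rigidity if $\omega=O(e^{-\delta r})$ and
\[
\scal\geq-4m(m+1)+2\bigl(|\mathcal D'\Omega|+|\mathcal D''\Omega|+|\omega|\bigr).
\]
In these dimensions this contains \cite[Proposition 1]{L2}.
\end{rem}

\end{document}
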